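\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title{On the limit spectrum of photonic crystal fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study electromagnetic waves travelling along periodically arranged dielectric fibers, as the propagation constant rises to its critical value. Cooper, Kamotski and Smyshlyaev proved that the spectrum then converges to that of a problem with Cauchy--Riemann constraints in the matrix. We give a short proof of their theorem. Adding the characteristic function of the fibers to the Cauchy--Riemann operator makes it invertible for every quasimomentum. The inverse provides a change of unknown after which the problem is regular at the critical value, so that spectral convergence reduces to the continuity of one explicit family of bounded operators. The argument needs no regularity of the fibers and also yields the known rate of convergence.
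\end{abstract}

\section{Formulation of the problem and main result}

Let the cross-section of the fibers occupy a measurable subset $Q_0$, of positive measure, of the periodicity cell $Q:=[0,1)^2$, and let the matrix occupy $Q_1:=Q\setminus Q_0$.\footnote{In \cite{CKS} the set $Q_0$ is open, has a smooth boundary and satisfies $\overline{Q_0}\subset Q$. We shall not need these assumptions.} We write $\chi_0$, $\chi_1$ for the characteristic functions of these sets, extended periodically. The magnetic permeability is a constant $\mu>0$, and the electric permittivity is
\[
\epsilon=\epsilon_0\chi_0+\epsilon_1\chi_1,\qquad \epsilon_0>\epsilon_1>0 .
\]
Consider solutions of Maxwell's equations which depend on time and on the axial variable through the factor $e^{\ii(\omega t+ky_3)}$, where $k^2=\omega^2\mu(\epsilon_1-\ep^2)$ and $0<\ep<\sqrt{\epsilon_1}$. Their axial components $v=(E_3,H_3)$ satisfy a system whose quadratic form on $[H^1(\RR^2)]^2$ is, see \cite{CKS},
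\begin{equation}\label{beta}
\beta^\ep[v]=\int_{\RR^2}\frac{\epsilon|\nabla v_1|^2+\mu|\nabla v_2|^2+2\sqrt{\mu(\epsilon_1-\ep^2)}\,\re\{v_1,\overline{v_2}\}}{\epsilon-\epsilon_1+\ep^2}.
\end{equation}
Here $\{f,g\}:=f_{,1}g_{,2}-f_{,2}g_{,1}$. Throughout, a Hermitian form $b(u,\phi)$ is identified with its quadratic form $b[u]:=b(u,u)$. Let $\B^\ep$ be the self-adjoint operator defined by $\beta^\ep$ in the space $[L^2(\RR^2)]^2$ with squared norm $\int_{\RR^2}(\epsilon|v_1|^2+\mu|v_2|^2)$, and let $\sigma_\ep$ be its spectrum.\footnote{With the normalisation \eqref{beta} the spectral parameter is $\mu\omega^2$.}

To describe the limit, put $\gamma:=\epsilon_0/\epsilon_1-1$, $u^\perp:=(-u_2,u_1)$, and introduce the Cauchy--Riemann operator
\[
Du:=(\dv u,\ \dv u^\perp)=(u_{1,1}+u_{2,2},\ u_{1,2}-u_{2,1}).
\]
We abbreviate $[L^2(Q)]^2$ and $[H^1(Q)]^2$ to $L^2$ and $H^1$, and use $(\cdot,\cdot)$ and $\norm{\cdot}$ for the standard inner product and norm of $L^2$. For $\theta\in\RR^2$, the subspace $H^1_\theta\subset H^1$ consists of the products of $e_\theta(y):=e^{2\pi\ii\theta\cdot y}$ with periodic $H^1$ fields; it depends only on $\theta$ modulo $\ZZ^2$. Set
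\[
V(\theta):=\{u\in H^1_\theta:\ Du=0\ \text{ a.e. in } Q_1\},\qquad
m[u]:=\epsilon_1\int_Q\big(|u|^2+\gamma\chi_0|u_1|^2\big).
\]
Our aim is to prove the following result, which is Theorem 1.1 of \cite{CKS}.

\begin{thm}\label{main}
Let $\sigma(\theta)$ be the set of $\lambda$ for which the problem
\begin{equation}\label{limit}
\int_Q\big(\nabla u_1\cdot\overline{\nabla\phi_1}+\gamma^{-1}Du\cdot\overline{D\phi}\,\big)=\lambda\,m(u,\phi),\qquad\forall\phi\in V(\theta),
\end{equation}
has a solution $u\in V(\theta)\setminus\{0\}$, and let $\sigma_0:=\bigcup_{\theta\in[0,1)^2}\sigma(\theta)$. Then $\sigma_\ep\to\sigma_0$ as $\ep\to0$ in the sense of Hausdorff, that is:
\begin{itemize}
\item[(i)] each $\lambda\in\sigma_0$ is the limit of some $\lambda_\ep\in\sigma_\ep$;
\item[(ii)] if $\lambda_\ep\in\sigma_\ep$ and $\lambda_\ep\to\lambda\in\RR$ along a sequence $\ep\to0$, then $\lambda\in\sigma_0$.
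\end{itemize}
\end{thm}

In \cite{CKS}, see also the thesis \cite{Co}, part (i) is obtained by two-scale homogenisation over all multiples of the cell $Q$, with the help of the generalised Weyl decomposition of \cite{KS}. Both parts use the continuity of the spaces $V(\theta)$, which requires a special construction at $\theta=0$. The closest work to ours is that of Cooper and Kamotski \cite{CK}. Using methods from the theory of asymptotically degenerating problems \cite{CKS2}, they show that the resolvents of the cell problems converge in norm, uniformly in $\theta$, at the rate $\ep^2$ (in our notation). They too prove the continuity of $V(\theta)$ as a separate result.

We follow \cite{CK} in splitting off the singular part of the form and in comparing the cell resolvents (Section \ref{sec:cell}). The asymptotic analysis in $\ep$ and the study of $V(\theta)$ are then both replaced by the substitution
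\[
u=(D+\chi_0)^{-1}(\chi_0+\ep\chi_1)f .
\]
It gives a single formula for the resolvent, in which neither $\ep=0$ nor $\theta=0$ is exceptional (Section \ref{sec:reg}). Theorem \ref{main} is read off from this formula in Section \ref{sec:conv}.

\section{Bloch problems and their resolvents}\label{sec:cell}

In this section we shall write the original and the limit problems in a common notation.

Elements of $H^1_\theta$ are the series $u=\sum c_\xi e^{\ii\xi\cdot y}$, taken over $\xi\in2\pi(\theta+\ZZ^2)$, for which $\norm{u}_{H^1}^2=\sum(1+|\xi|^2)|c_\xi|^2$ is finite. The operator $D$ multiplies $c_\xi$ by $\ii M(\xi)$, where
\[
M(\xi):=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix}.
\]
This matrix is real and symmetric, and $M(\xi)^2=|\xi|^2$. Therefore
\begin{equation}\label{D}
\re(Du,u)=0,\qquad \norm{Du}=\norm{\nabla u},\qquad\forall u\in H^1_\theta .
\end{equation}

Put $\tau:=\ep^2/\epsilon_1$, $s:=\sqrt{1-\tau}$ and $u:=(\sqrt{\epsilon_1}\,v_1,\sqrt{\mu}\,v_2)$. Multiply both the form \eqref{beta} and the squared norm by $\epsilon_1$, which does not alter the spectrum. The integrand of the squared norm becomes that of $m$. Since $|Du|^2=|\nabla u|^2+2\re\{u_1,\overline{u_2}\}$ pointwise, the integrand of the form becomes
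\[
\frac{\gamma\chi_0|\nabla u_1|^2+|\nabla u|^2+2s\re\{u_1,\overline{u_2}\}}{\gamma\chi_0+\tau}
=\frac{\gamma\chi_0|\nabla u_1|^2+s|Du|^2+(1-s)|\nabla u|^2}{\gamma\chi_0+\tau}.
\]
As $\tau=(1-s)(1+s)$, its integral over $Q$ is
\begin{equation}\label{b}
b_\ep[u]:=\frac{\epsilon_1s}{\ep^2}\,\norm{\chi_1Du}^2+a_\ep[u],
\end{equation}
where
\begin{equation}\label{a}
a_\ep[u]:=\frac1{1+s}\int_{Q_1}|\nabla u|^2+\frac1{\gamma+\tau}\int_{Q_0}\Big(\gamma|\nabla u_1|^2+s|Du|^2+(1-s)|\nabla u|^2\Big).
\end{equation}
From now on $\ep$ ranges over the whole interval $J:=(-\sqrt{\epsilon_1},\sqrt{\epsilon_1})$. On $J$ we have $0<s\le1$, so all the coefficients in \eqref{a} are non-negative, and they are real-analytic in $\ep$. If $u\in V(\theta)$, then $|\nabla u_2|=|\nabla u_1|$ in $Q_1$. Hence
\begin{equation}\label{a0}
a_0[u]=\int_Q\big(|\nabla u_1|^2+\gamma^{-1}|Du|^2\big),\qquad\forall u\in V(\theta),
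\end{equation}
which is the form on the left of \eqref{limit}. Accordingly we set
\[
b_0:=a_0,\qquad X(0,\theta):=V(\theta),\qquad X(\ep,\theta):=H^1_\theta\quad\text{for }\ep\ne0,
\]
and denote by $\sigma(\ep,\theta)$ the set of eigenvalues of $b_\ep$ relative to $m$ on $X(\ep,\theta)$. In particular $\sigma(0,\theta)=\sigma(\theta)$.

The form $b_\ep+m$ is bounded and coercive on the closed subspace $X(\ep,\theta)$ of $H^1$. For $\ep\neq0$ this holds because $s<1$, and for $\ep=0$ it follows from \eqref{D} and \eqref{a0}. Thus for each $g\in L^2$ there is exactly one $u=:R(\ep,\theta)g$ in $X(\ep,\theta)$ with
\begin{equation}\label{res}
b_\ep(u,\phi)+m(u,\phi)=m(g,\phi),\qquad\forall\phi\in X(\ep,\theta).
\end{equation}
The operator $R(\ep,\theta)$ is self-adjoint in $L^2$ with the inner product $m$, and its norm will be taken in this space. It is compact by Rellich's theorem, so
\begin{equation}\label{specR}
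\spec R(\ep,\theta)\setminus\{0\}=\big\{(1+\lambda)^{-1}:\ \lambda\in\sigma(\ep,\theta)\big\}.
\end{equation}

Finally, for fixed $\ep>0$ the operator $\B^\ep$ is periodic and uniformly elliptic, and the usual Floquet--Bloch decomposition\footnote{The Floquet transform identifies $(\B^\ep+1)^{-1}$ with the direct integral of the operators $R(\ep,\theta)$ over $\theta\in\RR^2/\ZZ^2$. The spectrum of the direct integral of a norm-continuous self-adjoint family over the torus is the union of the spectra of its members, by \cite[Theorem XIII.85]{RS}. The continuity in $\theta$ is standard for $\ep>0$. It is also contained in Lemma \ref{lem:R}, whose proof does not use \eqref{floquet}.} gives
\begin{equation}\label{floquet}
\sigma_\ep=\bigcup_{\theta\in[0,1)^2}\sigma(\ep,\theta).
\end{equation}

\section{Removal of the singularity}\label{sec:reg}

In this section we shall show that the resolvent is regular at $\ep=0$, in spite of the factor $\ep^{-2}$ in \eqref{b}.

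\begin{lem}[Continuity of $R$]\label{lem:R}
The map $(\ep,\theta)\mapsto R(\ep,\theta)$ is continuous in the operator norm, and indeed real-analytic, on the whole of $J\times\RR^2$.
\end{lem}

The proof rests on the following observation.

\begin{lem}\label{lem:T}
For every $\theta\in\RR^2$, the operator $T_\theta:=D+\chi_0$ is an isomorphism of $H^1_\theta$ onto $L^2$.
\end{lem}

\begin{proof}
The matrix $(1+|\xi|^2)^{-1/2}(1+\ii M(\xi))$ is unitary, so $D+1$ is an isomorphism of $H^1_\theta$ onto $L^2$. It differs from $T_\theta$ by the compact operator $\chi_1:H^1_\theta\to L^2$. By the Fredholm alternative it is enough to check that $T_\theta$ is injective. If $T_\theta u=0$, then \eqref{D} gives
\[
\norm{\chi_0u}^2=\re(T_\theta u,u)=0,\qquad\text{and then}\qquad \norm{\nabla u}=\norm{Du}=\norm{\chi_0u}=0 .
\]
So $u$ is a constant which vanishes on $Q_0$, that is, $u=0$.
\end{proof}

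\begin{proof}[Proof of Lemma \ref{lem:R}]
\textit{Step 1: change of unknown.} For $(\ep,\theta)\in J\times\RR^2$ define
\[
S:=T_\theta^{-1}(\chi_0+\ep\chi_1):\ L^2\to H^1 .
\]
In other words, $u=Sf$ is the unique element of $H^1_\theta$ such that
\begin{equation}\label{uf}
Du=\ep f\quad\text{in }Q_1,\qquad Du+u=f\quad\text{in }Q_0 .
\end{equation}
If $\ep\ne0$, then $S$ maps $L^2$ onto $H^1_\theta$. If $\ep=0$, then $S$ maps both $L^2$ and its subspace $\chi_0L^2$ onto $V(\theta)$, because $u\in H^1_\theta$ lies in $V(\theta)$ exactly when $T_\theta u\in\chi_0L^2$.

Define bounded operators $G$ and $S^*$ in $L^2$ by
\begin{equation}\label{G}
(Gf,h):=\epsilon_1s\,(\chi_1f,h)+a_\ep(Sf,Sh)+m(Sf,Sh),\qquad (S^*g,h):=m(g,Sh).
\end{equation}
For $u=Sf$, the second equation in \eqref{uf} and the definition \eqref{a} yield
\[
\norm{f}^2\le\norm{\chi_1f}^2+2\norm{\chi_0Du}^2+2\norm{u}^2
\le\max\Big\{\frac1{\epsilon_1s},\ \frac{2(\gamma+\tau)}{s},\ \frac2{\epsilon_1}\Big\}\,(Gf,f).
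\]
Hence the self-adjoint operator $G$ is invertible for all $(\ep,\theta)$, including those with $\ep=0$.

\medskip\noindent
\textit{Step 2: a formula for the resolvent.} Given $g\in L^2$, let $f:=G^{-1}S^*g$. Then
\[
m(g,Sh)=(Gf,h)=b_\ep(Sf,Sh)+m(Sf,Sh).
\]
For $\ep\ne0$ the last equality holds for all $h\in L^2$, by \eqref{b} and the first equation in \eqref{uf}. For $\ep=0$ it holds for all $h\in\chi_0L^2$, since then $(\chi_1f,h)=0$. In both cases $Sf\in X(\ep,\theta)$, and $Sh$ runs through all of $X(\ep,\theta)$. Thus $Sf$ solves \eqref{res}, and
\begin{equation}\label{formula}
R(\ep,\theta)=S\,G^{-1}S^*,\qquad\forall(\ep,\theta)\in J\times\RR^2 .
\end{equation}

\noindent
\textit{Step 3: dependence on the parameters.} Products and inverses of real-analytic families of bounded operators are real-analytic, the latter by the Neumann series. By the product rule $e_{-\theta}T_\theta e_\theta=T_0+2\pi\ii M(\theta)$ on the fixed space $H^1_\theta|_{\theta=0}$ of periodic fields. Therefore
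\[
T_\theta^{-1}=e_\theta\,\big(T_0+2\pi\ii M(\theta)\big)^{-1}e_{-\theta}:\ L^2\to H^1
\]
is real-analytic in $\theta$. It follows that $S$ is real-analytic in $(\ep,\theta)$. So are $S^*$ and $G$, by \eqref{a} and \eqref{G}, and so is $R$, by \eqref{formula}.
\end{proof}

\begin{rem}
The idea of describing $V(\theta)$ by data supported in $Q_0$ comes from \cite[Lemma 2.2]{CKS}. There one inverts the quasiperiodic Laplacian, whose inverse blows up as $\theta\to0$. The term $\chi_0$ in $T_\theta$ prevents this without changing the operator in the matrix. The injectivity argument in Lemma \ref{lem:T} is the familiar one for a skew-symmetric operator with localised damping.
\end{rem}

\section{Convergence of the spectrum}\label{sec:conv}

In this section we shall deduce the main result from the continuity of $R$. Recall that, for bounded self-adjoint operators $A$ and $B$,
\begin{equation}\label{dist}
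\dist(z,\spec B)\le\norm{A-B},\qquad\forall z\in\spec A .
\end{equation}
Indeed, otherwise $\norm{(A-B)(B-z)^{-1}}<1$ and $A-z$ would be invertible.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\lambda\in\sigma(\theta)$, so that $(1+\lambda)^{-1}\in\spec R(0,\theta)$. By Lemma \ref{lem:R} and \eqref{dist} there are $z_\ep\in\spec R(\ep,\theta)$ with $z_\ep\to(1+\lambda)^{-1}\neq0$. By \eqref{specR} and \eqref{floquet}, $\lambda_\ep:=z_\ep^{-1}-1$ belongs to $\sigma_\ep$ for small $\ep>0$, and $\lambda_\ep\to\lambda$.

(ii) Let $\lambda_\ep\in\sigma_\ep$ and $\lambda_\ep\to\lambda$; note that $\lambda\ge0$. By \eqref{specR} and \eqref{floquet}, $(1+\lambda_\ep)^{-1}\in\spec R(\ep,\theta^\ep)$ for some $\theta^\ep\in[0,1)^2$. Along a subsequence $\theta^\ep\to\theta\in[0,1]^2$, and then $R(\ep,\theta^\ep)\to R(0,\theta)$ by Lemma \ref{lem:R}. By \eqref{dist}, $(1+\lambda)^{-1}$ lies in the closed set $\spec R(0,\theta)$, so $\lambda\in\sigma(\theta)$. Since $\sigma(\theta)$ is $\ZZ^2$-periodic in $\theta$, we conclude that $\lambda\in\sigma_0$.
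\end{proof}

Lemma \ref{lem:R} also contains the continuity of the limit band functions, proved in \cite{CKS}, and the rate of convergence found in \cite{CK}. Let $\lambda_1(\ep,\theta)\le\lambda_2(\ep,\theta)\le\dots$ be the points of $\sigma(\ep,\theta)$, counted with multiplicity.

\begin{cor}
Each function $\lambda_n$ is continuous on $J\times\RR^2$. There is a constant $C$ such that, for all $n$, all $\theta$ and $\ep^2\le\epsilon_1/2$,
\[
\Big|\frac1{1+\lambda_n(\ep,\theta)}-\frac1{1+\lambda_n(0,\theta)}\Big|\le\norm{R(\ep,\theta)-R(0,\theta)}\le C\ep^2 .
\]
\end{cor}

\begin{proof}
By the min-max principle, the $n$-th eigenvalues of two compact non-negative operators differ by at most the norm of the difference of the operators. This gives the continuity and the first inequality. Next, $R$ is even in $\ep$ and periodic in $\theta$ by its definition, and it is smooth by Lemma \ref{lem:R}. Hence $\partial_\ep R(0,\theta)=0$, and the second inequality follows from Taylor's formula on the compact set $\{\ep^2\le\epsilon_1/2\}\times[0,1]^2$.
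\end{proof}

\begin{rem}
For the same reasons, near $\ep=0$ the resolvent $R(\ep,\theta)$ is the sum of a power series in $\ep^2$ which converges uniformly in $\theta$. Expansions of this kind are classical for penalty approximations of constrained problems \cite[Chapter I, \S4]{GR}. For scalar high-contrast crystals, power series for the Bloch eigenvalues were obtained by Lipton and Viator \cite{LV}.
\end{rem}

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
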